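\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lfp}{lfp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\leqp}{\leq_p}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\true}{\mathbf{t}}
\newcommand{\false}{\mathbf{f}}
\newcommand{\modelswf}{\models_{\mathit{wf}}}

\title{Knowledge Compilation of Logic Programs:\\
A Short Proof that Morphisms Preserve\\ the Well-Founded Fixpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogaerts and Van den Broeck compile logic programs with negation into
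propositional logic by computing their well-founded model symbolically. The
method rests on one algebraical theorem: surjective lattice morphisms preserve
the well-founded fixpoint. Its proof follows transfinite sequences of
refinements and depends on a convergence theorem for such sequences.

We give a short proof whose only prerequisite is the Knaster--Tarski theorem. It
uses no ordinals, no refinements and no fixpoint construction on pairs. It also
shows more: the morphism need not be surjective, and it need not preserve meets.
The correctness of the compilation and its polynomial complexity for Boolean
circuits are derived as well.
\end{abstract}

\section{Introduction}

Knowledge compilation pays once, in an offline translation, for many cheap
queries afterwards \citep{DM02}. For a logic program, a natural way to obtain
such a translation is to run its fixpoint computation on formulas instead of
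truth values. \citet{V15} did this for positive programs, and \citet{BV15}
extended it to programs with negation under the well-founded semantics
\citep{VRS91}. For example, take the program
\[
 \{\; p\leftarrow e\land\lnot q. \qquad q\leftarrow\lnot p. \;\}
\]
with parameter $e$. Its symbolic well-founded model gives $p$ the lower and upper
bounds $(\false,e)$ and gives $q$ the bounds $(\lnot e,\true)$. Substituting a
truth value for $e$ yields the ordinary well-founded model for that value: if $e$
is false then $p$ is false and $q$ is true, and if $e$ is true then both atoms
are unknown.

That substitution always commutes with the well-founded semantics is an instance
of the main theorem of \citet[Section~3.1]{BV15}. The theorem belongs to
approximation fixpoint theory (AFT) \citep{DMT00}. It says that a surjective
lattice morphism $f$ maps the well-founded fixpoint of an approximator to that of
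its projection along $f$. The original proof uses the \emph{well-founded
inductions} of \citet{DV07}, which are transfinite sequences built from two kinds
of refinement. It shows that $f$ preserves each kind of refinement, hence whole
inductions, and then, by another transfinite induction, that $f$ preserves
terminality. It imports two results of Denecker and Vennekens: a description of
the most precise unfoundedness refinement, and the theorem that every terminal
induction ends in the well-founded fixpoint.

Several other works move fixpoints between lattices. \citet[Section~3.2.2]{DT08}
show by transfinite induction that lattice homomorphisms preserve least and
greatest fixpoints of monotone operators. \citet{VGD06} treat stratified
approximators, and \citet{CE15} treat permutations and diagonal maps. Both pass
from the approximator to its stable operators and then to a least fixpoint in the
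lattice of pairs. \citet{BKP20} study abstraction for general systems of nested
fixpoint equations. The route through the lattice of pairs can be adapted to the
theorem above. It then uses that $f$ preserves both joins and meets, because a
join of pairs is a meet in the second coordinate.

In this paper, we observe that the second coordinate can be left out. A partial
stable fixpoint is determined by its lower bound, and the well-founded fixpoint
is the one whose lower bound is least. That bound is described by two nested
\emph{least} fixpoints in the original lattice, so one lemma about joins, applied
twice, proves the theorem. Neither ingredient is new. The description is the
alternating fixpoint of \citet{VG93}, brought to AFT by \citet{DMT00}. The lemma
is the fusion, or transfer, rule for least fixpoints \citep{CC79,B02}. We prove
both in a few lines, so that no part of the work is left to a citation.

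Our contributions are \textit{(i)} a short, self-contained proof of the
preservation theorem, \textit{(ii)} its extension to all join-preserving maps,
where the original argument provably breaks down, and \textit{(iii)} direct
derivations of the results on exact compilation. Section~\ref{sec:theory}
contains the whole proof of the main theorem. Proofs of its consequences are
collected in Appendix~\ref{app:proofs}.

\section{Preliminaries}

\subsection{Lattices and Approximation Fixpoint Theory}

Throughout, $L$ and $K$ are complete lattices. We use the following form of the
Knaster--Tarski theorem \citep{T55}: every monotone operator $g$ on a complete
lattice has a least fixpoint $\lfp(g)$, and
\begin{equation}\label{eq:kt}
 g(z)\leq z \quad\text{implies}\quad \lfp(g)\leq z .
\end{equation}
A map $f:L\to K$ \emph{preserves joins} if $f(\bigvee X)=\bigvee f(X)$ for all
$X\subseteq L$. Such a map is monotone. It is a \emph{lattice morphism} if it
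also preserves arbitrary meets. For any map $f$, we write $f^2$ for the map
$(x,y)\mapsto(f(x),f(y))$.

Pairs are compared by \emph{precision}: $(x,y)\leqp(x',y')$ if $x\leq x'$ and
$y'\leq y$. A pair $(x,x)$ is \emph{exact}. An \emph{approximator} on $L$ is a
$\leqp$-monotone operator $A:L^2\to L^2$ that is \emph{symmetric}, i.e.,
$A(x,y)_2=A(y,x)_1$. It is an approximator \emph{of} $O:L\to L$ if
$A(x,x)_1\leq O(x)\leq A(x,x)_2$ for all $x$. Symmetry is also a standing
assumption of \citet{BV15}; we show below how to drop it.

Note that $A(x,y)_1$ is monotone in $x$ and antitone in $y$. A pair $(x,y)$ is a
\emph{partial $A$-stable fixpoint} if
\[
 x=\lfp(A(\cdot,y)_1) \qquad\text{and}\qquad y=\lfp(A(x,\cdot)_2).
\]
The $\leqp$-least such pair is the \emph{$A$-well-founded fixpoint} (of $O$). It
depends on $A$ alone, and we denote it by $\WF(A)$.

\subsection{Logic Programming}

We fix a finite alphabet $\Sigma$, split into \emph{parameters} $\Sigma_p$ and
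\emph{defined atoms} $\Sigma_d$. Interpretations are sets of atoms, identified
with truth assignments. A program $\PP$ is a finite set of rules, each with a
defined atom as head and a conjunction of literals as body. For a rule $r$, let
$r^+$ and $r^-$ be the sets of defined atoms that occur positively and negatively
in its body, and let $\gamma_r$ be the conjunction of its parameter literals. For
$q\in\Sigma_d$, consider the expression
\begin{equation}\label{eq:psi}
 \psi(X,Y)(q)=\bigvee_{r\in\PP,\ \mathit{head}(r)=q}
 \Bigl(\gamma_r\land\bigwedge_{a\in r^+}X(a)\land
 \bigwedge_{a\in r^-}\lnot Y(a)\Bigr).
\end{equation}
Evaluating each $\gamma_r$ in an interpretation $I\subseteq\Sigma_p$ turns
\eqref{eq:psi} into a map $\psi^I:(2^{\Sigma_d})^2\to2^{\Sigma_d}$. Fitting's
approximator is $\Psi^I(X,Y)=(\psi^I(X,Y),\psi^I(Y,X))$, and $\WF(\Psi^I)$ is the
well-founded model of $\PP$ given $I$ \citep{DMT00}. For $J\subseteq\Sigma$, we
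write $J\modelswf\PP$ if both components of $\WF(\Psi^{J\cap\Sigma_p})$ equal
$J\cap\Sigma_d$.

\section{Algebraical Theory}\label{sec:theory}

We first prove the preservation theorem for join-preserving maps. The statements
of \citet{BV15} about surjective morphisms and parametrisations are special
cases.

\subsection{Join-Preserving Maps}

The \emph{stable operator} of an approximator $A$ is the operator on $L$ given by
\[
 S_A(y)=\lfp(A(\cdot,y)_1).
\]
The first lemma reduces the well-founded fixpoint to its lower bound.

\begin{lemma}[Alternation]\label{lem:alt}
The operator $S_A$ is antitone, and $\WF(A)=(x,S_A(x))$ for
$x=\lfp(S_A\circ S_A)$.
\end{lemma}

\begin{proof}
Write $S=S_A$. If $y\leq y'$, then $A(S(y),y')_1\leq A(S(y),y)_1=S(y)$, so
$S(y')\leq S(y)$ by \eqref{eq:kt}. Hence $S$ is antitone and $S\circ S$ is
monotone. By symmetry of $A$, the partial stable fixpoints are the pairs
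$(z,S(z))$ with $S(S(z))=z$. Since $S$ is antitone, the least such $z$ gives the
least precise pair.
\end{proof}

The second lemma carries a least fixpoint from one lattice to another.

\begin{lemma}[Fusion]\label{lem:fusion}
Let $f:L\to K$ preserve joins, and let $g$ and $h$ be monotone operators on $L$
and $K$ with $f\circ g=h\circ f$. Then $f(\lfp(g))=\lfp(h)$.
\end{lemma}

\begin{proof}
Put $u=\lfp(h)$. As $f(\lfp(g))$ is a fixpoint of $h$, we have
$u\leq f(\lfp(g))$. Conversely, since $f$ preserves joins, there is a largest
$z\in L$ with $f(z)\leq u$, namely the join of all such elements. Now
$f(g(z))=h(f(z))\leq h(u)=u$, so $g(z)\leq z$. By \eqref{eq:kt},
$\lfp(g)\leq z$, and thus $f(\lfp(g))\leq u$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be approximators on $L$ and $K$. If $f:L\to K$ preserves joins
and $f^2\circ A=B\circ f^2$, then $f^2(\WF(A))=\WF(B)$.
\end{theorem}

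\begin{proof}
For every $y\in L$, we have $f\circ A(\cdot,y)_1=B(\cdot,f(y))_1\circ f$, so
fusion gives
\[
 f\circ S_A=S_B\circ f .
\]
Hence $f\circ(S_A\circ S_A)=(S_B\circ S_B)\circ f$. By fusion again, $f$ maps
$x=\lfp(S_A\circ S_A)$ to $u=\lfp(S_B\circ S_B)$. It then maps $S_A(x)$ to
$S_B(u)$, and Lemma~\ref{lem:alt} concludes the proof.
\end{proof}

\subsection{Surjective Lattice Morphisms and Parametrisations}

An operator $O$ on $L$ \emph{respects} $f:L\to K$ if $f(O(x))$ depends only on
$f(x)$. For surjective $f$, the equation $O_f\circ f=f\circ O$ then defines an
operator $O_f$ on $K$, the \emph{projection} of $O$. An approximator $A$ respects
$f$ if it respects $f^2$, and its projection is defined by
$A_f\circ f^2=f^2\circ A$.

We can now state the main theorem of \citet{BV15}. It presupposes that $A_f$ is
an approximator of $O_f$, which we verify for completeness.

\begin{corollary}[Bogaerts and Van den Broeck]\label{cor:bv}
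Let $f:L\to K$ be a surjective lattice morphism and $A$ an approximator of $O$,
and suppose that $O$ and $A$ respect $f$. If $(x,y)$ is the $A$-well-founded
fixpoint of $O$, then $(f(x),f(y))$ is the $A_f$-well-founded fixpoint of $O_f$.
\end{corollary}

\begin{proof}
The map $\rho(u)=\bigvee\{z\in L\mid f(z)\leq u\}$ is monotone, and
$f(\rho(u))=u$ because $f$ is surjective and preserves joins. Thus
$A_f=f^2\circ A\circ\rho^2$ and $O_f=f\circ O\circ\rho$. As $f$ and $\rho$ are
monotone, these formulas show that $A_f$ is $\leqp$-monotone, is symmetric and
approximates $O_f$. Apply Theorem~\ref{thm:main} with $B=A_f$.
\end{proof}

Following \citet{BV15}, a family $(f_i:L\to K)_{i\in N}$ of surjective lattice
morphisms makes $L$ a \emph{parametrisation} of $K$ if $x\leq y$ holds exactly
when $f_i(x)\leq f_i(y)$ for all $i$.

\begin{corollary}\label{cor:param}
Let $L$ be a parametrisation of $K$ through $(f_i)_{i\in N}$, and let $O$ and its
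approximator $A$ respect every $f_i$. Then $f_i^2(\WF(A))=\WF(A_{f_i})$ for all
$i$. If all of these pairs are exact, then so is $\WF(A)$.
\end{corollary}

\subsection*{Discussion}

Symmetry only saves notation. Without it, put $S_1(y)=\lfp(A(\cdot,y)_1)$ and
$S_2(x)=\lfp(A(x,\cdot)_2)$. The proof of Lemma~\ref{lem:alt} gives
$\WF(A)=(x,S_2(x))$ for $x=\lfp(S_1\circ S_2)$. Theorem~\ref{thm:main} follows by
applying fusion to $S_1$, to $S_2$ and to their composite.

Meets are a different matter. A well-founded induction starts in $(\bot,\top)$,
may apply $A$ at a successor stage, and takes the $\leqp$-join of the earlier
pairs at a limit stage. The original proof needs $f$ to map such a sequence to a
well-founded induction. Under the hypotheses of Theorem~\ref{thm:main}, this can
fail.

\begin{example}
Let $L=2^{\mathbb N}$ and $K=\{0<1\}$, and let $f(X)=1$ exactly when
$X\neq\emptyset$. This map is surjective and preserves joins. Let
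$A(X,Y)=(X+1,Y+1)$, where $X+1=\{k+1\mid k\in X\}$, and let $B$ be the identity.
Then $f^2\circ A=B\circ f^2$. In agreement with Theorem~\ref{thm:main},
$\WF(A)=(\emptyset,\emptyset)$ and $\WF(B)=(0,0)$.

Iterating $A$ from $(\emptyset,\mathbb N)$ gives a well-founded induction with
stages $(\emptyset,\{k,k+1,\dots\})$ and limit $(\emptyset,\emptyset)$. Its image
is $(0,1)$ at every finite stage and $(0,0)$ at the limit, so the image is not a
well-founded induction. Even the $\leqp$-least fixpoint of $A$, which is
$(\emptyset,\emptyset)$, is not mapped to that of $B$, which is $(0,1)$.
\end{example}

\section{Operator-Based Knowledge Compilation}

We now apply the theorem to the symbolic setting of \citet{BV15}. Let $L_p$ be
the finite Boolean algebra of formulas over $\Sigma_p$ modulo equivalence,
ordered by entailment.

\begin{definition}
A \emph{symbolic interpretation} is a map $\sA:\Sigma_d\to L_p$. These maps form
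a complete lattice $L_p^d$ under the pointwise order. For $I\subseteq\Sigma_p$,
we put
\[
 \sA^I=\{q\in\Sigma_d\mid I\models\sA(q)\}
 \qquad\text{and}\qquad
 \Th(\sA)=\bigwedge_{q\in\Sigma_d}\bigl(q\Leftrightarrow\sA(q)\bigr).
\]
\end{definition}

Reading \eqref{eq:psi} in $L_p$ gives an approximator
$\Psi(X,Y)=(\psi(X,Y),\psi(Y,X))$ on $L_p^d$. The pair $\WF(\Psi)$ is the
\emph{parametrised well-founded model} of $\PP$.

\begin{theorem}\label{thm:lp}
Let $(\sA_1,\sA_2)$ be the parametrised well-founded model of $\PP$. Then
$(\sA_1^I,\sA_2^I)=\WF(\Psi^I)$ for every $I\subseteq\Sigma_p$. Consequently, for
every $J\subseteq\Sigma$,
\[
 J\modelswf\PP \quad\text{if and only if}\quad
 J\models\Th(\sA_1)\land\Th(\sA_2).
\]
In particular, if $\sA_1=\sA_2=\sA$, then $\PP$ is equivalent to $\Th(\sA)$.
\end{theorem}

\begin{example}
For the program in the introduction, write a symbolic interpretation as
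$\langle\sA(p),\sA(q)\rangle$. Then
$S_\Psi\langle\alpha,\beta\rangle=\langle e\land\lnot\beta,\lnot\alpha\rangle$,
and iterating $S_\Psi$ from $\bot$ gives
\[
 \langle\false,\false\rangle\ \mapsto\ \langle e,\true\rangle\ \mapsto\
 \langle\false,\lnot e\rangle\ \mapsto\ \langle e,\true\rangle\ \mapsto\
 \langle\false,\lnot e\rangle .
\]
By Lemma~\ref{lem:alt}, $\sA_1=\langle\false,\lnot e\rangle$ and
$\sA_2=\langle e,\true\rangle$. The theory of Theorem~\ref{thm:lp} is equivalent
to $\lnot e\land\lnot p\land q$.
\end{example}

\section{Algorithms}

Let $n=|\Sigma_d|\geq1$, and let $m$ be $|\Sigma|$ plus the number of occurrences
of atoms in $\PP$. Expression \eqref{eq:psi} describes a Boolean circuit of size
$O(m)$ for $\psi$. Lemma~\ref{lem:alt} suggests stacking copies of this circuit
in two nested loops. We call the result \textsc{Alternate}:
\begin{itemize}
\item compute $S_\Psi(Y)$ by applying $\psi(\cdot,Y)$ to $\bot$, $n$ times;
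\item apply $S_\Psi$ to $\bot$, $2n$ times for the lower bound and once more for
the upper bound.
\end{itemize}

The algorithm \textsc{Compile} of \citet{BV15} orders the work differently. It
starts from $(\bot,\top)$ and proceeds in rounds. A round applies $\Psi$ until
the pair is unchanged, and then replaces $(X,Y)$ by $(X,S_\Psi(X))$. As in their
analysis, equivalence tests on circuits are avoided by running each loop for a
number of steps known to be sufficient.

\begin{theorem}\label{thm:circuits}
With Boolean circuits as the target language, both \textsc{Alternate} and
\textsc{Compile} run in polynomial time. Both produce a circuit of size $O(n^2m)$
for the parametrised well-founded model of $\PP$, and hence for a theory
equivalent to $\PP$.
\end{theorem}

\section{Conclusion}

We proved the preservation theorem of \citet{BV15} by applying fusion twice to
the lower bound of the well-founded fixpoint. The proof needs only the
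Knaster--Tarski theorem, and it shows that preservation of joins is enough. The
same two nested fixpoints give a polynomial compilation into Boolean circuits.
Well-founded inductions remain useful for describing the intermediate states of a
compiler, but the preservation theorem does not depend on them.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:param}]
The first claim is Corollary~\ref{cor:bv}. Let $\WF(A)=(x,y)$. If
$f_i(x)=f_i(y)$ for all $i$, then $x\leq y$ and $y\leq x$ by the definition of a
parametrisation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Evaluation in $I$ commutes with the Boolean connectives. Hence the map
$\pi_I:\sA\mapsto\sA^I$ preserves joins, and \eqref{eq:psi} gives
$\pi_I^2\circ\Psi=\Psi^I\circ\pi_I^2$. The first claim is therefore an instance
of Theorem~\ref{thm:main}. For the second, take $I=J\cap\Sigma_p$ and note that
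$J\models\Th(\sA_k)$ says precisely that $\sA_k^I=J\cap\Sigma_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Evaluation in $I$ commutes with $\psi$. So, by Theorem~\ref{thm:lp}, it suffices
to fix $I$, run the algorithms on truth values, and show that loop bounds
independent of $I$ lead to $w=\WF(\Psi^I)$. Write $A=\Psi^I$ and $S=S_A$.

\smallskip\noindent\textsc{Alternate}.
A monotone operator on $2^{\Sigma_d}$ reaches its least fixpoint from $\emptyset$
within $n$ steps. Applied to $\psi^I(\cdot,y)$, this shows that the inner loop
computes $S(y)$. Applied to $S\circ S$, it shows with Lemma~\ref{lem:alt} that
the outer loop computes $w$. The circuit consists of $n(2n+1)$ copies of $\psi$.

\smallskip\noindent\textsc{Compile}.
A strictly $\leqp$-increasing chain of pairs has at most $2n$ steps. Call a pair
$c$ \emph{good} if $c\leqp A(c)$ and $c\leqp w$. The initial pair is good.
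Applying $A$ keeps a pair good and does not lower its precision, since $A$ is
monotone and $A(w)=w$. Thus $2n$ applications lead to a good fixpoint $(x,y)$ of
$A$. By symmetry, $y$ is a fixpoint of $A(\cdot,x)_1$, so $S(x)\leq y$, i.e.,
$(x,y)\leqp(x,S(x))$. The new pair is good, because
\[
 x=A(x,y)_1\leq A(x,S(x))_1,\qquad A(x,S(x))_2=S(x),\qquad
 w_2=S(w_1)\leq S(x).
\]
Hence no step lowers the precision, and after $2n$ rounds we have a good pair
$(x,y)$ with $A(x,y)=(x,y)$ and $y=S(x)$. As $x$ is a fixpoint of
$A(\cdot,y)_1$, we get $S(S(x))=S(y)\leq x$. So $w_1\leq x$ by \eqref{eq:kt} and
Lemma~\ref{lem:alt}. Goodness gives $x=w_1$, and then $y=S(w_1)=w_2$. Each of the
$2n$ rounds uses $4n+n$ copies of $\psi$.

\smallskip
In both cases, the algorithm writes down $O(n^2)$ copies of a circuit of size
$O(m)$, which takes polynomial time. Forming $\Th(\sA_1)\land\Th(\sA_2)$ adds
$O(n)$ gates.
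\end{proof}

\end{document}
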